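# A Short Proof that Multi-Dimensional Stable Roommates is NP-Complete in the Euclidean Plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Euclidean $d$-Dimensional Stable Roommates, $d\cdot n$ agents located in the plane are to be split into rooms of size $d$, and each agent wants to minimize the sum of the distances to her roommates. The question is whether some split is *stable*, meaning that no $d$ agents would all be better off sharing a room. Chen and Roy (ESA 2022) showed that this problem is NP-complete for every fixed $d\ge 3$. We give a short new proof. It treats all $d\ge 3$ at once, uses two gadgets with explicit rational coordinates, and needs neither a planar source problem nor a graph drawing.

## 1 Introduction

We consider a geometric version of the Stable Roommates problem, called Euclidean $d$-Dimensional Stable Roommates (Euclid-$d$-SR). Each of $d\cdot n$ agents has a location in the plane. A *coalition* is a set of $d$ agents, and its *cost* to a member is the sum of her distances to the other members. A *matching* is a partition of the agents into coalitions. A coalition *blocks* a matching if each of its members finds it strictly cheaper than the coalition she is assigned to. A matching is *stable* if no coalition blocks it.

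For $d=2$, repeatedly pairing two closest agents gives a stable matching. Arkin et al. [1] showed that stable matchings need not exist for $d=3$, and left the complexity of this case open. Chen and Roy [4] settled it for all fixed $d\ge3$. They reduce from a planar and cubic variant of Exact Cover by 3-Sets and place element, set and edge gadgets along an orthogonal drawing. To enforce consistency they use pentagonal stars in three versions, for $d=3$, for larger odd $d$, and for even $d$. Each version has its own case analysis.

**Our contribution.** We reprove their theorem with one reduction for all $d$.

**Theorem 1.** *For every fixed $d\ge3$, Euclid-$d$-SR is NP-complete. This holds even if the agents have pairwise distinct locations.*

The proof rests on three points.

- *Counting modulo $d$.* A gadget on five locations, the *guard*, tests whether the number of agents near a given point is a multiple of $d$. This one test expresses every constraint of an exact cover.
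- *Straight chains.* Every binary choice is made by a *chain* of agents on a segment, which leaves over one agent at one of its two ends.
- *Free crossings.* A finely spaced chain is matched internally whatever happens around it, so it can cross a coarser chain. This makes planarity unnecessary.

The only hardness result we use is that of 3-Dimensional Matching with at most three occurrences per element. The price of this simplicity is that our instances, though of polynomial size, are larger than those in [4].

**Related work.** Stable Roommates goes back to Gale and Shapley [6] and is solvable in polynomial time [10]. With rooms of size three it is NP-complete for general [12], additive [9], metric [5] and binary additive [11] preferences. Ge and Itoh [8] adapt the construction of Chen and Roy to popularity in three-dimensional space. We know of no proof of Theorem 1 other than that in [4].

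Two of our ingredients come from earlier work. From Chen and Roy [4] we take chains that alternate between single agents and clusters of $d-1$ agents with growing gaps, and the plan of enforcing a constraint through a potentially unstable configuration. Our unstable configuration is an isosceles triangle with $d-1$ agents at each base vertex and one at the apex. Caragiannis, Micha and Shah [3, Theorem 2] used such a triangle, with other side lengths, to show that the core of a clustering problem can be empty. We extend it to a divisibility test and prove all the properties we need.

**Paper outline.** Section 2 fixes notation and analyzes the guard. Section 3 gives the reduction, in which agents may share a location. Section 4 shows membership in NP and separates the agents. Section 5 concludes.

## 2 Preliminaries

Fix $d\ge3$, and let $\delta$ denote Euclidean distance. The problem is the following.

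> **Euclid-$d$-SR**
> **Input:** A set of $d\cdot n$ agents, each located at a point with rational coordinates.
> **Question:** Do the agents have a stable matching?

For a matching $\Pi$, we write $\Pi(x)$ for the coalition containing $x$ and call its other members the *partners* of $x$. The cost of $x$ is $c(x)=\sum_{y\in\Pi(x)}\delta(x,y)$. An agent is *safe* if she lies in no coalition that blocks $\Pi$. We abbreviate $A\cup\{x\}$ to $A+x$ and $A\setminus\{x\}$ to $A-x$. A *hub* is a set of $d-1$ agents at the same location.

We often *delete* some coalitions of $\Pi$ together with their agents. If $\Pi$ is stable, then what remains is a stable matching of the smaller instance. The converse holds if all deleted agents are safe.

The next two facts are our tools for proving stability and for exploiting it.

**Observation 2.** *An agent $x$ is safe if every non-partner that is strictly closer to $x$ than her farthest partner is safe.*

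*Proof.* Suppose a coalition $W\ni x$ blocks $\Pi$. No member of $W$ is safe, so each agent of $W\setminus\Pi(x)$ is at least as far from $x$ as each agent of $\Pi(x)\setminus W$. These two sets have equal size, so $W$ costs $x$ at least $c(x)$, a contradiction. ∎

**Lemma 3.** *Let $H$ be a hub and $s$ an agent at distance $h>0$ from it. Suppose that all agents outside $H+s$ are more than $h$ away from $s$, and that all agents outside $H$ are more than $h/2$ away from $H$. Then every stable matching $\Pi$ contains $H+x$ for some agent $x$ within distance $h$ of $H$.*

*Proof.* If $H+s\notin\Pi$, then $s$ strictly prefers $H+s$ to $\Pi(s)$. As $H+s$ does not block, some $y\in H$ has $c(y)\le h$. So $y$ has at most one partner outside $H$, and $\Pi(y)$ has the claimed form. ∎

We now describe the gadget that tests divisibility.

**Example 4 (the guard).** A *guard* at a point $o$, its *site*, consists of $3d$ agents. With $o$ as the origin, they are:

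- a hub $H$ at $(6,0)$;
- one agent $a$ at $(13,0)$;
- a hub $P$ at $(21,\,9/d)$ and a hub $Q$ at $(21,\,-9/d)$;
- a set $G$ of two agents at $(39,0)$.

```
                          P
  o       H       a                        G
                          Q
  0       6       13      21               39
```

The agents at distance less than $1$ from $o$ are the *tokens* of the site. All agents other than the tokens and the guard's own agents are *remote*. The guard is *isolated* if every remote agent is more than $7d\ge21$ away from all tokens and all agents of the guard.

Let $B=P\cup Q$. The relevant distances are as follows.

| Between | Distance |
|---|---|
| two tokens | less than $2$ |
| a token and $H$ | strictly between $5$ and $7$ |
| $H$ and $a$ | $7$ |
| $a$ and $B$ | $r:=\sqrt{64+81/d^2}$, so $8<r<9$ |
| $P$ and $Q$ | $18/d\le6$ |
| $B$ and $G$ | strictly between $18$ and $19$ |
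| a token and $a$; $H$ and $B$ | more than $12$ |
| a token and $B$; $G$ and $a$, $H$ or a token | more than $20$ |

In particular, a coalition inside $B$ costs each member at most $(d-1)\cdot18/d<18$.

**Lemma 5.** *Consider an instance containing an isolated guard with token set $T$, and a matching $\Pi$.*

(i) *If $\Pi$ is stable, then $d$ divides $|T|$.*

(ii) *Let $q\in Q$. Suppose that $\Pi$ contains $H+a$, $P+q$ and $(Q-q)\cup G$, and that $T$ is empty or belongs to $\Pi$. Then all tokens and all agents of the guard are safe.*

*Proof.* (i) By Lemma 3 with $s=a$, the matching contains $H+x$, where $x$ is $a$ or a token. Delete this coalition.

*Step 1: $x=a$.* Suppose not, and call the remaining agents outside $B+a$ *strangers*. Every stranger is more than $18$ away from $B$ and more than $r$ away from $a$. There are two cases.

- *$\Pi(a)$ contains no stranger.* Only $d-1$ agents of $B$ lie outside $\Pi(a)$. So any such agent $y$ has a stranger as a partner, and $c(y)>18$. Then $\Pi(a)-a+y$ blocks: it costs $y$ less than $18$, and every other member trades a distance of $r$ for one of at most $6$.

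- *$\Pi(a)$ contains a stranger.* Then $a$ strictly prefers both $P+a$ and $Q+a$ to $\Pi(a)$. Neither blocks, so some $p\in P$ and some $q\in Q$ have cost at most $r<9$. Their coalitions contain no stranger, so they differ from $\Pi(a)$ and lie inside $B$. As $|B|<2d$, they are the same coalition. Each of its $d$ members contributes exactly $18/d$ to $c(p)+c(q)$. Hence $c(p)+c(q)=18$, a contradiction.

*Step 2: the agents of the guard are matched among themselves.* With $H+a$ deleted, all agents outside $B$ are more than $18$ away from $B$. Some coalition of $\Pi$ therefore lies inside $B$, since otherwise any $d$ agents of $B$ would block. Delete it too. The other $d-2$ agents of $B$ and the two agents of $G$ have pairwise distances below $19$, and they are more than $20$ away from all other remaining agents. So they form a coalition of $\Pi$, as otherwise they would block.

*Step 3: the tokens are matched among themselves.* Otherwise, by Step 2, some token $y$ has a remote partner, and $c(y)>7d$. Then $H+y$ blocks in the original instance: it costs $y$ less than $7(d-1)$, and $y$ is closer to $H$ than $a$ is. Hence $d$ divides $|T|$.

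(ii) The tokens, the agent $a$ and the agents of $P$ have no non-partner strictly closer than their farthest partner, so they are safe by Observation 2. (For $P$ there is a tie between $q$ and the rest of $Q$.) The agents of $H$ are then safe as well, since the only non-partners within distance $7$ of them are tokens.

Next, $c(q)<18$. A blocking coalition containing $q$ avoids the safe agents and cannot lie inside $Q$. It would thus contain an agent of $G$ or a remote agent, and cost $q$ more than $18$. So $q$ is safe.

Finally, each agent of $(Q-q)\cup G$ has all her partners within distance $19$, and all non-partners within that distance have been shown to be safe. Observation 2 applies once more. ∎

## 3 NP-hardness for Euclid-$d$-SR

We reduce from the following problem.

> **Bounded Exact Cover by $d$-Sets**
> **Input:** A set $X=\{1,\dots,N\}$ with $d\mid N$, and $d$-element subsets $S_1,S_2,\dots$ of $X$ such that each $i\in X$ lies in $\deg(i)\in\{1,2,3\}$ of them.
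> **Question:** Do some of these sets partition $X$?

This problem is NP-hard. In 3-Dimensional Matching, we are given three disjoint classes of equal size and a family of triples with one element from each class, and we ask whether some of the triples partition the elements. This is NP-complete even if each element lies in at most three triples [7, problem SP1]. We may assume that each element lies in at least one. Replacing every element of the third class by $d-2$ copies, in all triples containing it, gives an equivalent instance of the problem above.

### 3.1 The construction

**The idea.** We lay out the incidence matrix in the plane. There is a site for each element, one for each set, and one for each *incidence*, that is, each pair $(i,j)$ with $i\in S_j$. A horizontal chain joins each incidence to its element, and a vertical chain joins it to its set. Each chain delivers one token to one of its two ends. Guards then ensure that the two chains of an incidence agree, that a set receives all of its $d$ possible tokens or none, and that each element is covered once.

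**The chain gadget.** Take a segment of length $\ell$, parametrized linearly by $[-1,1]$, and an odd integer $t\ge3$. A *chain of order $t$* occupies the points with parameters
$$\frac{k\,(|k|+2)}{t\,(t+2)},\qquad k=-t,\dots,t.$$
Point $k$ holds a hub $H_k$ if $k$ is even and a single agent $s_k$ if $k$ is odd. So there are $t$ hubs and $t+1$ single agents, which makes $td+1$ agents. We call $s_{-t}$ and $s_t$ the *ends*.

The gaps between consecutive points are proportional to
$$2t+1,\ \dots,\ 7,\ 5,\ 3,\ 3,\ 5,\ 7,\ \dots,\ 2t+1,$$
and all are shorter than $\ell/t$. The chain is *isolated* if every agent outside it is at least $\ell/t$ away from all of its agents.

A matching *releases* $s_t$ if it contains $H_k+s_{k-1}$ for all even $k$. It *releases* $s_{-t}$ if it contains $H_k+s_{k+1}$ for all even $k$. In both cases these coalitions cover the whole chain except for the released end.

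**Placing the gadgets.** Number the incidences $1,\dots,m$. There are at most $m$ elements and at most $m$ sets. Put
$$L=40d,\qquad M_1=m,\qquad t_1=2LmM_1+1,\qquad M_2=d\,t_1(t_1+2),\qquad t_2=2LmM_2+1.$$

Place a guard at each of the following sites, and put the stated number of *extra agents* on the site itself.

| For each | Site | Extra agents |
|---|---|---|
| element $i$ | $u_i=(0,\,iL)$ | $d+1-\deg(i)$ |
| set $S_j$ | $w_j=(jL,\,0)$ | $0$ |
| incidence $(i,j)$ | $v_{ij}=(jL,\,iL)$ | $d-1$ |

For the $e$-th incidence $(i,j)$, add two chains:

- a *vertical* chain of order $t_1$ on the segment $w_jv_{ij}$, shifted right by $(2e-1)/(2M_1)$;
- a *horizontal* chain of order $t_2$ on the segment $u_iv_{ij}$, shifted up by $(2e-1)/(2M_2)$.

All shifts are less than $1$, so each end lies at distance less than $1$ from a site. We say that it is *at* that site.

This completes the construction. Modulo $d$, the number of agents is $2m+(N-m)-m=N\equiv0$, as required. There are $O(m^6)$ agents, and their coordinates have a common denominator that is polynomial in $m$. So the construction takes polynomial time.

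### 3.2 The correctness proof

We first check that the gadgets can be analyzed one layer at a time.

**Observation 6.**

(i) *Every horizontal chain is isolated.*

(ii) *If only one end of each horizontal chain is kept, then every vertical chain is isolated.*

(iii) *If only one end of each chain is kept, then every guard is isolated. Its tokens are the extra agents and the kept ends at its site.*

*Proof.* All segments have length at most $Lm$. So $\ell/t$ is less than $1/(2M_1)$ for vertical chains and less than $1/(2M_2)$ for horizontal chains.

(i) The $y$-coordinates of the guards, the extra agents and the vertical chains are multiples of $1/M_2$. Those of the horizontal chains are pairwise different odd multiples of $1/(2M_2)$.

(ii) The $x$-coordinates of the guards, the extra agents and the ends of horizontal chains are integers. Those of the vertical chains are pairwise different odd multiples of $1/(2M_1)$.

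(iii) Every remaining agent is within distance $40$ of her site. Different sites are at least $L$ apart, and $L-80>7d$. ∎

**Lemma 7.** *Consider an instance containing an isolated chain, and a matching $\Pi$.*

(i) *If $\Pi$ is stable, then it releases one of the two ends.*

(ii) *If $\Pi$ releases an end, then all other agents of the chain are safe.*

*Proof.* Call consecutive points of the chain *neighbors*. Each gap is shorter than the two gaps that follow it in either direction taken together. So, by isolation, each point of the chain is strictly closer to its neighbors than to any other occupied point. The two neighbors of $H_0$ are equally far from it. For $0<|k|<t$, the inner neighbor of point $k$ (the one towards $H_0$) is closer than the outer one, but more than half as far.

(i) Apply Lemma 3 to each hub, with $s$ its outer neighbor (either neighbor for $H_0$). It shows that every hub is matched with one of its neighbors. This leaves exactly one single agent $s_k$, whose partners all lie outside the chain. By symmetry, assume $k>0$.

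If $k<t$, then $H_{k+1}$ is matched with its outer neighbor, and $H_{k+1}+s_k$ blocks. Hence $k=t$. Then $H_{t-1}$ is matched with $s_{t-2}$, so $H_{t-3}$ is matched with $s_{t-4}$, and so on. Thus $\Pi$ releases $s_t$.

(ii) By symmetry, assume that $s_t$ is released. The hubs $H_k$ with $k\ge0$ and the single agents $s_k$ with $k<0$ are matched with a nearest neighbor, so they are safe by Observation 2. (For $H_0$ there is a tie between $s_{-1}$ and $s_1$.) Every other hub, and every other single agent except $s_t$, is matched with its outer neighbor. The only closer non-partners are at its inner neighbor, and we have just shown them to be safe. Observation 2 applies again. ∎

The two directions of the reduction now follow.

**Lemma 8.** *If there is an exact cover $\mathcal K$, then the constructed instance has a stable matching.*

*Proof.* For each incidence $(i,j)$, match its two chains as follows.

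- If $S_j\in\mathcal K$, release the horizontal chain's end at $v_{ij}$ and the vertical chain's end at $w_j$.
- If $S_j\notin\mathcal K$, release the horizontal chain's end at $u_i$ and the vertical chain's end at $v_{ij}$.

Count the extra agents and released ends at each site. There are $d$ at $v_{ij}$, either $d$ or $0$ at $w_j$, and $(d+1-\deg(i))+(\deg(i)-1)=d$ at $u_i$. So we can complete the matching at every site as in Lemma 5(ii).

By Observation 6(i) and Lemma 7(ii), the coalitions inside horizontal chains consist of safe agents. Delete them. By Observation 6(ii), the same now holds for the coalitions inside vertical chains. Delete these too. By Observation 6(iii) and Lemma 5(ii), all remaining agents are safe. Since we only deleted safe agents, the whole matching is stable. ∎

**Lemma 9.** *If the constructed instance has a stable matching, then there is an exact cover.*

*Proof.* By Observation 6(i) and Lemma 7(i), the matching releases one end of each horizontal chain. Delete the coalitions inside these chains. By Observation 6(ii), the remaining stable matching releases one end of each vertical chain. Delete the coalitions inside these chains too. By Observation 6(iii) and Lemma 5(i), the number of tokens at every site is now a multiple of $d$.

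Call an incidence $(i,j)$ *selected* if its horizontal chain releases the end at $v_{ij}$.

- Site $v_{ij}$ has $d-1$, $d$ or $d+1$ tokens, hence exactly $d$. So exactly one of its two chains releases an end there. In other words, $(i,j)$ is selected if and only if its vertical chain releases the end at $w_j$.
- Site $w_j$ therefore has one token for each selected incidence of $S_j$. So either all $d$ incidences of $S_j$ are selected or none is.
- Site $u_i$ has $d+1-\sigma$ tokens, where $\sigma\in\{0,1,2,3\}$ is the number of selected incidences of $i$. As $d\ge3$, this forces $\sigma=1$.

The sets whose incidences are selected thus partition $X$. ∎

Lemmas 8 and 9 show that Euclid-$d$-SR is NP-hard.

## 4 Membership in NP and distinct locations

Both remaining claims of Theorem 1 follow from a standard separation bound (compare [2]). Scale an instance so that its coordinates are integers of absolute value at most $R\ge1$. Let $\alpha$ be the difference of two distances or of two coalition costs. Then $\alpha$ is a signed sum of at most $2d$ square roots of integers, each root being at most $3R$. So $\alpha$ is an algebraic integer with at most $4^d$ conjugates, each of absolute value at most $6dR$. If $\alpha\ne0$, the product of its conjugates is a nonzero integer, and therefore
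$$|\alpha|\ \ge\ \gamma:=(6dR)^{-4^d}.$$
For fixed $d$, the number $\gamma$ has polynomially many bits.

**Membership in NP.** Two costs can be compared exactly by approximating them to within $\gamma/4$. There are polynomially many coalitions, so stability can be verified in polynomial time.

**Distinct locations.** Scale the instance of Section 3 as above. Spread each group of agents that share a location over distinct rational points less than $\gamma/(4d)$ away from that location. Do this horizontally for the hubs of vertical chains and vertically for all other groups. All locations are now distinct. Each cost changes by less than $\gamma/2$, so every strict inequality between two distances or two costs survives.

Blocking coalitions therefore remain blocking, and a no-instance remains a no-instance. For a yes-instance, the proof that the matching of Lemma 8 is stable uses only such strict inequalities, apart from the two ties noted in Lemmas 5(ii) and 7(ii). Both are harmless:

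- Each agent of a hub $H_0$ moves perpendicularly to her chain, so she stays equally far from $s_{-1}$ and $s_1$.
- In each guard, choose $q$ to be the topmost agent of $Q$. Then $q$ is the agent of $Q$ nearest to every agent of $P$.

So the matching remains stable, which completes the proof of Theorem 1. ∎

## 5 Conclusion and Outlook

The hardness of Euclid-$d$-SR follows from two simple effects. A chain with growing gaps moves one agent to either of two places, and a guard checks a count modulo $d$. Neither depends on the parity of $d$, and using two scales lets chains cross.

The reduction relies on the second dimension to route many chains past one another. It therefore does not address the complexity of the problem on a line, which Chen and Roy [4] raise as an open question.
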